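\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Primes in arbitrary numerical semigroups]{The conjecture of Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba for arbitrarily many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a numerical semigroup with Frobenius number $g$, and let $\pi_S$ count the primes $p\le g$ in $S$. Ding, Zhai and Zhao proved that $\pi_S\sim\pi(g)/2$ when $S$ has two generators, both of size $o(g)$. We prove that
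$$\frac{\pi_S}{\pi(g)}=\frac{\#(S\cap[0,g])}{g}+o(1)$$
for any number of generators, provided that they are $o(g/(\log\log\log g)^2)$. In particular $\pi_S\sim\pi(g)/2$ for symmetric $S$. This can fail for generators of size $O(g/\log\log\log g)$. For boundedly many generators the condition $o(g)$ suffices, and a formula with error $O(g/(\log g)^A)$ holds with no size condition. A conjecture of Chen and Zhu follows, with at most finitely many exceptions.
\end{abstract}
\maketitle

\section{Introduction}
Let $1<a_1<\dots<a_k$ be integers with greatest common divisor $1$, and let
$$S=\{a_1x_1+\dots+a_kx_k:x_1,\dots,x_k\in\Z_{\ge0}\}$$
be the numerical semigroup that they generate. The largest integer $g$ outside $S$ is its Frobenius number. Put
$$N_S=\#(S\cap[0,g]),\qquad \pi_S=\#\{p\le g:\ p\text{ prime},\ p\in S\}.$$
One calls $S$ \emph{symmetric} if it contains exactly one of $n$ and $g-n$ for every integer $n$, in which case $N_S=(g+1)/2$. By a theorem of Sylvester \cite{Sy}, a semigroup with two generators $c<d$ is symmetric and has $g=cd-c-d$. For this semigroup we write $\pi_{c,d}$ for $\pi_S$. In 2020 the following prediction was made in \cite{RS}, where $\pi(t)$ is the usual prime counting function.

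\begin{conjecture}[Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba]\label{con1}
We have $\pi_{c,d}\sim\pi(g)/2$ as $c\to\infty$.
\end{conjecture}

Ding \cite{Di} obtained this for almost all pairs, and Ding, Zhai and Zhao \cite{DZZ} proved it in full by the Hardy--Littlewood method. Their theorem was extended to primes with several representations \cite{DK,DKL} and to prime powers \cite{HZ}. Chen and Zhu \cite{CZ1} showed that $\pi_{c,d}/\pi(g)\to(c-2)/(2c-2)$ when $c\ge3$ is fixed and $d\to\infty$. In \cite{CZ2} they proved $\pi_{c,d}\le0.96\,\pi(g)$ and proposed a stronger inequality.

\begin{conjecture}[Chen and Zhu]\label{con2}
We have $\pi_{c,d}\le\pi(g)/2$ for all coprime $1<c<d$.
\end{conjecture}

For $k\ge3$, the asymptotic formulas known to us concern explicit families. Komatsu and Song \cite{KS1,KS2} treat certain arithmetic progressions, and they report results of Komatsu and Sutthimat on triples of triangular numbers, Fibonacci numbers and repunits.

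The hypothesis $c\to\infty$ in Conjecture \ref{con1} is equivalent to $d=o(g)$. Hence the theorem of \cite{DZZ} is the case $k=2$ of our main result.

\begin{theorem}\label{thm1}
Let $S$ run through a sequence of numerical semigroups with $g\to\infty$. Suppose that either
\begin{enumerate}
\item[(i)] $k$ is bounded and $a_k=o(g)$, or
\item[(ii)] $k$ is arbitrary and $a_k=o\big(g/(\log\log\log g)^2\big)$.
\end{enumerate}
Then
$$\pi_S=\Big(\frac{N_S}{g}+o(1)\Big)\pi(g).$$
In particular, $\pi_S\sim\frac12\pi(g)$ if the semigroups are symmetric.
\end{theorem}

One would like to assume only $a_k=o(g)$ in (ii). That statement is false, and a power of the triple logarithm is really needed.

\begin{theorem}\label{thm2}
There is a sequence of symmetric numerical semigroups with $g\to\infty$,
$$a_k\ll\frac{g}{\log\log\log g}\qquad\text{and}\qquad \pi_S>\frac35\pi(g).$$
\end{theorem}

Thus the best exponent of $\log\log\log g$ in Theorem \ref{thm1}(ii) lies in $[1,2]$. We have not determined it. For fixed $k$ we can drop the size condition altogether and give a strong error term.

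\begin{theorem}\label{thm3}
Let $A>0$. For every numerical semigroup with $k$ generators and $g\ge2$, writing $m=a_1$, we have
$$\pi_S=\frac{m}{\varphi(m)}\sum_{\substack{n\in S,\ n\le g\\(n,m)=1}}\frac1{\log n}+O_{k,A}\Big(\frac{g}{(\log g)^A}\Big).$$
\end{theorem}

For two generators this joins the ranges of \cite{DZZ} and \cite{CZ1} and exhibits a second main term.

\begin{corollary}\label{cor1}
Uniformly for coprime $1<c<d$ with $g\ge2$,
$$\pi_{c,d}=\frac{c-2}{2(c-1)}\pi(g)-\kappa_c\frac{g}{(\log g)^2}+O\Big(\frac g{(\log g)^3}\Big),$$
where
$$\kappa_c=\frac1{\varphi(c)}\sum_{\substack{1\le y<c\\(y,c)=1}}\frac y{c-1}\log\frac{c-1}y\longrightarrow\frac14\quad(c\to\infty).$$
Consequently Conjecture \ref{con2} holds, with strict inequality, for all but finitely many pairs $(c,d)$.
\end{corollary}

The constants in Theorem \ref{thm3} and Corollary \ref{cor1} are ineffective, so we do not obtain a list of the possible exceptions.

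\section{Outline of the proof: averaging over shifts}
The argument of \cite{DZZ} rests on an $L^1$ bound for a product of two geometric series. No such product is available for a general $S$. We keep the circle method, but use the inclusion $S+S\subseteq S$ in place of that bound.

Throughout, $g$ is large, $p$ is a prime, and
$$L=\log g,\qquad L_2=\log L,\qquad L_3=\log L_2.$$
We write $e(\alpha)=e^{2\pi i\alpha}$, $\|\alpha\|$ for the distance from $\alpha$ to $\Z$, and $c_q(h)$ for Ramanujan's sum. A star restricts a sum to reduced residues. Let $\Lambda'(n)=\log n$ for prime $n$ and $\Lambda'(n)=0$ otherwise, and put
$$\lambda_N(n)=\frac N{\varphi(N)}\one_{(n,N)=1}.$$
For a function $f$ on $\Z$ and $U\subseteq\Z$, let
$$f^b(n)=f(n-b),\qquad \widehat f(\alpha)=\sum_nf(n)e(n\alpha),\qquad \Sigma_U(f)=\sum_{n\in U}f(n).$$
A \emph{measure} on a set of integers is a finitely supported probability measure $\mu$. We put $\tau(\mu)=\sum_b|b|\mu(b)$ and $f*\mu=\sum_b\mu(b)f^b$. The uniform measure on $B$ is $\mu_B$.

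Let $\mu$ be a measure on $S$ and $\mu^-$ its reflection in $0$. For $b\in S$, the set $S+b$ is contained in $S$ and omits exactly $b$ of its elements. Hence, for finitely supported $f\ge0$,
\begin{equation}\label{shift}
\Sigma_S(f*\mu^-)\le\Sigma_S(f)\le\Sigma_S(f*\mu)\le\Sigma_S(f*\mu^-)+2\tau(\mu)\max f.
\end{equation}
The first lemma provides many small shifts.

\begin{lemma}\label{lem1}
{\rm(a)} For $1\le H\le g$ we have $\#(S\cap[0,H])\ge g\big(H/(3kg)\big)^k$. In particular $a_1\ll_kg^{1-1/k}$.

{\rm(b)} The set $S\cap[0,qa_k]$ meets every class modulo $q$.

{\rm(c)} If $2a_k/g\le\rho\le1$, then every integer in $(g,2g]$ is a sum of $\lfloor5/\rho\rfloor$ elements of $S\cap[0,\rho g]$. This set therefore meets at least $q^{\rho/5}$ classes modulo any $q\le g$.
\end{lemma}
\begin{proof}
(a) Write $n\in(g,2g]$ as $\sum a_ix_i$ and divide $x_i$ by $\lfloor H/(ka_i)\rfloor+1$. Each quotient takes at most $3kg/H$ values, and the remainders contribute an element of $S\cap[0,H]$. This gives the first claim. For the second take $H=a_1-1$.

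(b) A shortest sum of generators in a given class has no nonempty subsum divisible by $q$, so it has fewer than $q$ terms.

(c) Write $n$ as a sum of generators and group the terms, closing a group when its sum exceeds $\rho g/2$. There are at most $4/\rho+1$ groups, each with sum at most $\rho g$. Pad with zeros.
\end{proof}

For $1\le R\le g^{1/4}$, let $\mathfrak M(R)\subseteq\mathbb R/\Z$ be the union of the disjoint arcs $\alpha=a/q+\theta$ with $(a,q)=1$, $q\le R$ and $|\theta|\le R/g$. Dirichlet's approximation theorem and Vinogradov's estimate \cite[Theorem 3.1]{Va} give
\begin{equation}\label{vino}
\sum_{n\le x}\Lambda'(n)e(n\alpha)\ll gL^4R^{-1/2}\qquad(x\le g,\ \alpha\notin\mathfrak M(R)).
\end{equation}
For a primitive character $\chi$ modulo $r$ (including $\chi=1$, $r=1$) and $(a,q)=1$, put
$$\gamma_\chi(a/q)=\frac{\one_{r\mid q}}{\varphi(q)}\sideset{}{^*}\sum_{u\bmod q}\overline\chi(u)e(au/q).$$
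By the evaluation of Gauss sums \cite[Section 9.2]{MV2}, $|\gamma_\chi(a/q)|=\sqrt r/\varphi(q)$ if $q=rl$ with $l$ squarefree and coprime to $r$, and $\gamma_\chi(a/q)=0$ otherwise. Orthogonality gives
\begin{align}
e(an/q)&=\sum_{\chi\text{ primitive}}\gamma_\chi(a/q)\chi(n)&&\text{if }(n,q)=1,\label{orth1}\\
\lambda_N(n)\overline\chi(n)&=\sum_{q\mid N}\ \sideset{}{^*}\sum_{a\bmod q}\gamma_\chi(a/q)e(-an/q)&&\text{if }r\mid N.\label{orth2}
\end{align}

\begin{lemma}\label{lem2}
Suppose that $r\mid N$ and $2NR^2\le g$. Let $v:\Z\to[0,1]$ be monotone on a subinterval of $[1,g]$ and zero elsewhere, and let $f=\lambda_N\overline\chi v$. Then $\widehat f\ll gLR^{-1/2}$ outside $\mathfrak M(R)$, while on $\mathfrak M(R)$
$$\widehat f(a/q+\theta)=\one_{q\mid N}\gamma_\chi(a/q)\widehat v(\theta)+O(NRL).$$
\end{lemma}
\begin{proof}
By \eqref{orth2}, $\widehat f(\alpha)=\sum_{j\bmod N}\gamma_\chi(j/N)\widehat v(\alpha-j/N)$, with fractions read in lowest terms. Since $\widehat v(\theta)\ll\min(g,\|\theta\|^{-1})$, all terms but the one nearest to $\alpha$ contribute $O(NL)$. If $\alpha\notin\mathfrak M(R)$, the nearest fraction has denominator greater than $R$ or distance greater than $R/g$ from $\alpha$, which gives the first claim. On the arc around $a/q$, every $j/N\ne a/q$ is at distance at least $1/(2NR)$ from $\alpha$, which gives the second.
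\end{proof}

For bounded $k$, Lemma \ref{lem1}(a) gives a dense set of shifts, and Parseval's identity then suffices (Section 3). For unbounded $k$ the small elements of $S$ may be very sparse. Section 4 shows that a function which is nearly invariant under them still has most of its Fourier mass on a very small set. Section 5 removes the effect of the small primes; it is there that the square of $L_3$ arises. Section 6 estimates the exponential sum over primes on an arbitrary small set, and Section 7 completes the proofs.

Several tools are borrowed. Section 4 depends on an inequality of Regev and Stephens-Davidowitz \cite{RSD}, which Price \cite{Pr} applied to abelian Cayley graphs, and on a greedy selection resembling Chang's covering lemma \cite{Ch}. The use of entropy to produce near-invariance is familiar from random walks \cite{KV}. The major arcs are handled as in Montgomery and Vaughan \cite{MV1}, with a model for the primes of the type used by Tao and Ter\"av\"ainen \cite{TT}.

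\section{Estimates for a bounded number of generators}
This section proves the weighted form of Theorem \ref{thm3}.

\begin{proposition}\label{prop1}
With $m=a_1$, we have uniformly for $x\le g$
$$\sum_{n\in S,\ n\le x}\big(\Lambda'(n)-\lambda_m(n)\big)\ll_{k,A}gL^{-A}.$$
\end{proposition}
\begin{proof}
Let $B=S\cap[0,H]$, where $1\le H\le g$. For $f$ supported on $[-2g,2g]$, Cauchy's inequality, Parseval's identity and Lemma \ref{lem1}(a) give
\begin{equation}\label{dense}
\Sigma_S(f*\mu_{\pm B})\ll g^{1/2}\|f*\mu_{\pm B}\|_2\le\Big(\frac g{\#B}\Big)^{1/2}\sup|\widehat f|\ll_k\Big(\frac gH\Big)^{k/2}\sup|\widehat f|.
\end{equation}
Take $H=gL^{-A-1}$ and $R=L^{(k+2)(A+1)+8}$. Let $\mu$ be uniform on the multiples of $m$ in $[0,H]$, and let $f=(\Lambda'-\lambda_m)\one_{[1,x]}$. We claim that
\begin{equation}\label{sup}
\sup|\widehat f\,\widehat\mu|\ll_{k,A} gL^4R^{-1/2}.
\end{equation}
Since $m\ll_kg^{1-1/k}$, Lemma \ref{lem2} applies with $N=m$. Together with \eqref{vino}, it proves the claim outside $\mathfrak M(R)$. Let $\alpha=a/q+\theta\in\mathfrak M(R)$. The Siegel--Walfisz theorem and partial summation give
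$$\sum_{n\le x}\Lambda'(n)e(n\alpha)=\gamma_1(a/q)\sum_{1\le n\le x}e(n\theta)+O_{k,A}(g/R),$$
so Lemma \ref{lem2} settles the case $q\mid m$. If $q\nmid m$, then $\|m\alpha\|\ge1/(2R)$. Thus $\widehat\mu(\alpha)\ll Rm/H$, and the trivial bound $\widehat f\ll g$ suffices. This proves \eqref{sup}.

By \eqref{dense} and \eqref{sup}, both $\Sigma_S(f*\mu*\mu_B)$ and $\Sigma_S(f*\mu^-*\mu_{-B})$ are $O_{k,A}(gL^{-A})$. Now apply \eqref{shift}, with the measure $\mu*\mu_B$, to $\Lambda'\one_{[1,x]}$ and to $\lambda_m\one_{[1,x]}$. For the latter function all members of \eqref{shift} agree up to $O(HL_2)$. The proposition follows.
\end{proof}

\section{Estimates of the spectrum}
Write $h\mathcal A$ for the set of sums of $h$ elements of $\mathcal A$.

\begin{proposition}\label{prop2}
Let $\mathcal A\subseteq[-g,g]$ be a set of integers with $0\in\mathcal A$ and $\#(h\mathcal A)\ge g$, and let $\eta>0$. There is a set $\Gamma\subseteq\mathbb R/\Z$ of Lebesgue measure $|\Gamma|\le2^{4h^2}g^{\eta-1}$ such that, for every $F\in\ell^2(\Z)$,
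$$\int_{\alpha\notin\Gamma}|\widehat F(\alpha)|^2d\alpha\ll\eta^{-1}\max_{b\in\mathcal A}\|F-F^b\|_2^2.$$
\end{proposition}

Let $\xi,\xi_1,\xi_2,\dots$ be independent random integers, each taking the value $n$ with probability proportional to $e^{-\pi n^2}$. Given integers $b_1,\dots,b_s$, put
$$Y=\sum_{i\le s}\xi_ib_i,\qquad Z=\PP(Y=0),\qquad\psi(y)=\PP(Y=y)/Z.$$
Let $K(\alpha)=\sum_n\PP(\xi=n)e(n\alpha)$. Since $\PP(\xi=0)>3/4$, we have $1/2<K(\alpha)\le1$ and $-\log K(\alpha)\ll\|\alpha\|^2$. Fourier inversion gives $Z=\int_0^1\prod_iK(b_i\alpha)\,d\alpha$ and $0\le\psi\le1$. The next lemma and its proof are taken from \cite{RSD}.

\begin{lemma}\label{lem3}
For all integers $y,y'$ we have $\psi(y+y')\ge\psi(y)^2\psi(y')^2$.
\end{lemma}
\begin{proof}
Let $\mathbf b=(b_1,\dots,b_s)$ and $\mathcal L=\{v\in\Z^s:v\cdot\mathbf b=0\}$. We may assume that $y=u\cdot\mathbf b$ and $y'=u'\cdot\mathbf b$ with $u,u'\in\Z^s$. Put
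$$\Theta(z)=\sum_{v\in\mathcal L+z}e^{-\pi|v|^2},\qquad V(z)=\Big(\sum_{v\in C+z}e^{-\pi|v|^2/2}\Big)_{C\in\mathcal L/2\mathcal L}.$$
Then $\psi(z\cdot\mathbf b)=\Theta(z)/\Theta(0)$. The substitution $(v,v')\mapsto(v+v',v-v')$ gives $\Theta(u)\Theta(u')=V(u+u')\cdot V(u-u')$. In particular $|V(z)|^2=\Theta(z)\Theta(0)$. Cauchy's inequality now yields
$$\psi(y)^2\psi(y')^2\le\psi(y+y')\psi(y-y')\le\psi(y+y').\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Start with the empty list. As long as some $b\in\mathcal A$ has $\psi(b)<1/2$, append it to the list; repetitions are allowed. This multiplies $Z$ by
$$\sum_n\PP(\xi=n)\psi(nb)\le1-\PP(\xi=1).$$
On the other hand, integration over $|\alpha|\le1/(2gs)$ shows that $Z\gg1/(gs)$ after $s$ steps. So the process stops with $s\ll L$ and $\psi\ge1/2$ on $\mathcal A$.

By Lemma \ref{lem3} and induction, $\psi\ge2^{-4^i}$ on $2^i\mathcal A$. Hence $\psi\ge2^{-4h^2}$ on $h\mathcal A$. Since $Z\sum_y\psi(y)=1$, we get $Z\le2^{4h^2}/g$. Therefore
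$$\Gamma=\Big\{\alpha:\prod_iK(b_i\alpha)\ge g^{-\eta}\Big\}$$
satisfies the required bound. For $\alpha\notin\Gamma$,
$$\eta L\le-\sum_i\log K(b_i\alpha)\ll\sum_i|1-e(b_i\alpha)|^2.$$
Multiply by $|\widehat F(\alpha)|^2$, integrate, and use $s\ll L$.
\end{proof}

\section{Calculations of the local factors}
In this section and the next we assume hypothesis (ii) of Theorem \ref{thm1}. Fix a small $\varepsilon>0$. Implied constants do not depend on $\varepsilon$, but the $o(1)$ terms and the lower bound for $g$ may. Let $M$ be either $S$ or $-S$, and put
$$\delta=\max(a_k/g,L_3^{-3}),\qquad \cB=\{b\in M:|b|\le2\delta g\},$$
$$w=L/L_2,\qquad W=\prod_{p\le w}p,\qquad\Delta(b)=(|b|+W)/g.$$
Thus $\delta L_3^2\to0$, $\log W\ll L/L_2$ and $W/\varphi(W)\asymp L_2$. The symbol $\E$ denotes the average over $u\bmod W$.

\begin{proposition}\label{prop3}
Let $t:\Z/W\Z\to[0,2]$ satisfy $t(u+b)\ge t(u)-\Delta(b)$ for all $u$ and all $b\in M$. There is a measure $\mu_1$ on $M\cap[-g-W,g+W]$ with $\tau(\mu_1)\ll\varepsilon g$ such that $\nu=\lambda_W*\mu_1$ satisfies
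$$\E(\nu t)\le\E t+\varepsilon\qquad\text{and}\qquad\max_{b\in\cB}\E\big(\sqrt\nu-\sqrt{\nu^b}\big)^2=o(1).$$
\end{proposition}

Let $z_j=\exp(2^j)$, and let $T$ be the least integer with $z_T\ge w$, so that $T\ll L_3$. For $1\le j\le T$ let $V_j$ be the product of the primes up to $\min(z_j,w)$. For a measure $\mu$ on $M$ and $b\in M$, put
$$\nu_j=\lambda_{V_j}*\mu,\qquad H_j(b)=\E\Big(\sqrt{\nu_j}-\sqrt{\nu_j^b}\Big)^2,\qquad J_b=t-t^b+\Delta(b).$$
Note that $J_b\ge0$, and that $J_b\le4$ when $|b|\le g$.

\begin{lemma}\label{lem4}
There is a measure $\mu$ on $M\cap[-g-W,g+W]$ with $\tau(\mu)\ll\varepsilon g$ such that
$$H_j(b)+\E(\nu_jJ_b)\ll\varepsilon^{-1}\min(j^3,T)\Delta(b)\qquad(1\le j\le T,\ b\in M,\ |b|\le g).$$
\end{lemma}
\begin{proof}
Write $\Ent f=\E(f\log f)$. Since $\E\nu_j=1$ and $\nu_j\ll2^j$, we have $0\le\Ent\nu_j\ll j$. For measures $\mu$ on $M$ consider
$$\Psi(\mu)=\sum_{j\le T}\frac{\Ent\nu_j}{j^3}+\frac{\Ent\nu_T}T-\sum_{j\le T}\Big(\frac1{j^3}+\frac1T\Big)\E(\nu_jt)+\frac{\tau(\mu)}{\varepsilon g}.$$
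The first three terms are $O(1)$ and depend only on $\mu$ modulo $W$. In minimizing $\Psi$ we may therefore restrict $\mu$ to those elements of $M$ which have least absolute value in their class modulo $W$. These lie in $[-g-W,g+W]$, and a minimizer $\mu$ exists by compactness. Comparison with the point mass at $0$ gives $\tau(\mu)\ll\varepsilon g$.

Now compare $\mu$ with $(\mu+\mu^b)/2$. This change increases $\tau$ by $|b|/2$, and it increases $\E(\nu_jt)$ by $\frac12\big(\E(\nu_j^bJ_b)-\Delta(b)\big)$. It decreases $\Ent\nu_j$ by at least $H_j(b)/8$, because
$$\frac{x\log x+y\log y}2-\frac{x+y}2\log\frac{x+y}2\ge\frac{(x-y)^2}{8\max(x,y)}\ge\frac{(\sqrt x-\sqrt y)^2}8.$$
By minimality,
$$\sum_{j\le T}\frac{H_j(b)}{j^3}+\frac{H_T(b)}T+\sum_{j\le T}\Big(\frac1{j^3}+\frac1T\Big)\E(\nu_j^bJ_b)\ll\frac{\Delta(b)}\varepsilon.$$
Every term on the left is nonnegative. Also $H_j(b)\le H_T(b)$ by Cauchy's inequality, since $\nu_j$ is the average of $\nu_T$ over classes modulo $V_j$. Thus $H_j(b)$ and $\E(\nu_j^bJ_b)$ satisfy the asserted bound. Finally, $x\le2y+2(\sqrt x-\sqrt y)^2$ gives $\E(\nu_jJ_b)\le2\E(\nu_j^bJ_b)+8H_j(b)$.
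\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
Let $\mu_1=\mu$ be given by Lemma \ref{lem4}, so that $\nu=\nu_T$. For $b\in\cB$ we have $H_T(b)\ll T\delta/\varepsilon=o(1)$, which is the second assertion.

Fix a large integer $i$. We have $\E(\nu_it)\le\E(\nu_i^bt)+\Delta(b)$ for $b\in M$. Averaging over a complete residue system modulo $V_i$ supplied by Lemma \ref{lem1}(b), we obtain
\begin{equation}\label{small}
\E(\nu_it)\le\E t+o(1).
\end{equation}
We insert the remaining primes one at a time. For $z_i<p\le w$ let $P=P(p)$ be the product of the primes less than $p$, and put
$$R_p(y)=\E\big(\lambda_P(u)(p\one_{p\mid u}-1)t(u+y)\big).$$
Since $\lambda_p(u)=1-(p\one_{p\mid u}-1)/(p-1)$, we have
\begin{equation}\label{tele}
\E(\nu t)-\E(\nu_it)=-\sum_{z_i<p\le w}\frac1{p-1}\sum_y\mu(y)R_p(y).
\end{equation}
The function $\lambda_P(u)(p\one_{p\mid u}-1)$ has mean zero, and $J_b\ge0$. Hence for $b\in M$
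\begin{equation}\label{step}
\begin{split}
R_p(y)-R_p(y-b)&=\E\big(\lambda_P(u)(p\one_{p\mid u}-1)J_b(u+y)\big)\\
&\ge-\E\big(\lambda_P(u)J_b(u+y)\big).
\end{split}
\end{equation}
Put $\rho_p=\max(2\delta,10\log\log p/\log p)$, which is at most $1$ as $i$ is large. By Lemma \ref{lem1}(c) there is a set $B_p\subseteq M\cap[-\rho_pg,\rho_pg]$ of at least $(\log p)^2$ integers which are distinct modulo $p$. We shall average \eqref{step} over $b\in B_p$.

First consider $R_p(y-b)$. Let $t_q$ be the average of $t$ over classes modulo $q$, and let $D_p=t_{pP}-t_P$. These functions are orthogonal components of $t$, so $\sum_p\E D_p^2\le4$. Moreover $R_p(y)=\E\big(\lambda_P(u)p\one_{p\mid u}D_p(u+y)\big)$. Cauchy's inequality and $\lambda_P\ll\log p$ give
$$R_p(y)^2\ll p\log p\cdot\E\big(\one_{u\equiv y\ (\mathrm{mod}\ p)}D_p(u)^2\big).$$
So the mean of $R_p(y-b)^2$ over $b\in B_p$ is $\ll(p/\log p)\E D_p^2$. Uniformly in $y$, it follows that
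\begin{equation}\label{var}
\sum_{z_i<p\le w}\frac1{p\,\#B_p}\sum_{b\in B_p}|R_p(y-b)|\ll\Big(\sum_{p>z_i}\frac1{p\log p}\Big)^{1/2}\ll2^{-i/2}.
\end{equation}

Next let $z_j<p\le z_{j+1}$. By Mertens' theorem $\lambda_P\ll\lambda_{V_j}$ pointwise, and the sum of $1/p$ over this range is $O(1)$. For $b\in B_p$ we have $\Delta(b)\ll\delta+j2^{-j}$, so Lemma \ref{lem4} gives
$$\sum_y\mu(y)\E\big(\lambda_P(u)J_b(u+y)\big)\ll\E(\nu_jJ_b)\ll\varepsilon^{-1}\big(T\delta+j^42^{-j}\big).$$
Summing over $i\le j<T$ and using \eqref{small}--\eqref{var}, we arrive at
$$\E(\nu t)\le\E t+o(1)+O\big(2^{-i/2}+\varepsilon^{-1}i^42^{-i}+\varepsilon^{-1}T^2\delta\big).$$
Since $T^2\delta\to0$, it remains only to take $i$ large in terms of $\varepsilon$.
\end{proof}

\section{Estimates of the major and minor arcs}
By Lemma \ref{lem1}(c), $\#\cB\ge g^{2\delta/5}\ge WL^2$. So some class modulo $W$ contains at least $L^2$ elements of $\cB$. Let $\mu_2$ be the uniform measure on these elements. Put $Q=g^\varepsilon$ and $v=\one_{(Q,g]}$.

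\begin{proposition}\label{prop4}
There are a measure $\mu_3$ on $\cB$ and real functions $X,G$, supported on the integers in $(Q,g]$ coprime to $W$, such that $\Lambda'v=\lambda_Wv-X+G$ and
\begin{align}
\|X*\mu_3\|_2^2&=o(g),\label{p41}\\
\|G*\mu_2\|_2^2&\ll gL_2,\label{p42}\\
\int_\Gamma|\widehat G\,\widehat\mu_2|^2&\ll\varepsilon^2gL_2\qquad\text{whenever }|\Gamma|\le Q^{1/2}/g.\label{p43}
\end{align}
\end{proposition}

We use Gallagher's prime number theorem \cite{Ga} in the form of \cite[Lemmas 4.1 and 4.3]{MV1}. There are absolute constants $C_1,C_2,C_3>0$ with the following properties. At most one primitive character of modulus at most $Q$ has an $L$-function with a real zero $\beta\ge1-C_1/\log Q$. If this character $\tilde\chi$ exists, then it is quadratic, and its modulus $\tilde r$ satisfies $1-\beta\gg\tilde r^{-1/2}(\log\tilde r)^{-2}$. Put $\tilde v(n)=n^{\beta-1}v(n)$ and
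$$y_\chi=\chi\Lambda'v-\one_{\chi=1}v+\one_{\chi=\tilde\chi}\tilde v.$$
Terms involving $\tilde\chi$ are omitted if it does not exist. Then, for $\exp(\sqrt L)\le Q\le g^{C_2}$,
$$\sum_\chi\max_I\Big|\sum_{n\in I}y_\chi(n)\Big|\ll\frac gQ\exp\Big(-\frac{C_3L}{\log Q}\Big).$$
Here $\chi$ runs over the primitive characters of modulus at most $Q$, and $I$ over the intervals of length at most $g/Q$. Gallagher's lemma \cite[Lemma 4.2]{MV1} states that
$$\int_{|\theta|\le\sigma}|\widehat f(\theta)|^2d\theta\ll\sigma^2\int_{\mathbb R}\Big|\sum_{x<n\le x+1/(2\sigma)}f(n)\Big|^2dx.$$
Taking $\sigma=Q/g$, we conclude that
\begin{equation}\label{gall}
\sum_\chi\Big(\int_{|\theta|\le Q/g}|\widehat y_\chi(\theta)|^2d\theta\Big)^{1/2}\ll g^{1/2}e^{-C_3/\varepsilon}\ll\varepsilon g^{1/2}.
\end{equation}

\begin{lemma}\label{lem5}
Uniformly for real $\theta$ and primitive $\chi$ modulo $r\le Q$,
$$\sum_{q\le Q}\ \sideset{}{^*}\sum_{a\bmod q}|\gamma_\chi(a/q)|^2|\widehat\mu_2(a/q+\theta)|^2\ll L_2.$$
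The terms with $q\nmid Wr$ contribute $o(L_2)$.
\end{lemma}
\begin{proof}
Let $h=b-b'$, where $b,b'$ are independent with law $\mu_2$. Expand the square and write $q=rl$. Since $|c_r(h)|\le\varphi(r)$, the sum is at most the expected value of
$$\frac r{\varphi(r)}\sum_{\substack{l\le Q,\ (l,r)=1\\ l\text{ squarefree}}}\frac{|c_l(h)|}{\varphi(l)^2}.$$
The event $h=0$ has probability at most $L^{-2}$ and contributes $O(L_2/L)$. For $h\ne0$ the expression is at most
$$\frac r{\varphi(r)}\prod_{p\nmid r}\Big(1+\frac{|c_p(h)|}{(p-1)^2}\Big)\ll\frac{r|h|}{\varphi(r|h|)}\ll L_2.$$
If $q\nmid Wr$, then $l$ has a prime factor greater than $w$. For these terms we gain the factor
$$\sum_{p>w}\frac{|c_p(h)|}{(p-1)^2}\ll\frac1w+\sum_{w<p\le L}\frac1p+\sum_{p\mid h,\ p>L}\frac1p\ll\frac{L_3}{L_2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
If $\tilde\chi$ does not exist, let $X=0$ and let $\mu_3$ be the point mass at $0$. Otherwise put $N=W\tilde r$ and $X=\lambda_N\tilde\chi\tilde v$. In both cases this determines $G$.

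To prove \eqref{p41} we may assume that $\tilde\chi$ exists. The bounds for $\beta$ imply $\tilde r\ge L$. By Lemma \ref{lem1}(c) there is a set $B\subseteq\cB$ of integers distinct modulo $\tilde r$ with $\#B\ge L^{2\delta/5}\ge L_2^4$. Let $\mu_3=\mu_B$. By \eqref{orth2}, the mean value of $(\lambda_N\tilde\chi)(n)(\lambda_N\tilde\chi)(n+h)$ over $n\bmod N$ is
$$\sum_{q\mid N}\ \sideset{}{^*}\sum_{a\bmod q}|\gamma_{\tilde\chi}(a/q)|^2e(ah/q),$$
whose absolute value is at most $N|c_{\tilde r}(h)|/(\varphi(N)\varphi(\tilde r))$. Partial summation gives
$$\sum_nX(n)X(n+h)\ll gL_2\frac{|c_{\tilde r}(h)|}{\varphi(\tilde r)}+NL_2^2.$$
Average this over $h=b-b'$ with $b,b'\in B$. By Cauchy's inequality and $\sum_{h\bmod\tilde r}c_{\tilde r}(h)^2=\tilde r\varphi(\tilde r)$, we get
$$\|X*\mu_3\|_2^2\ll gL_2^{3/2}(\#B)^{-1/2}+NL_2^2=o(g).$$

For $0<|h|\le g$, the upper bound sieve \cite[Corollary 3.14]{MV2} gives $\sum_{n\le g}\Lambda'(n)\Lambda'(n+h)\ll gL_2$. For $h=0$ the sum is $O(gL)$. Hence $\|(\Lambda'v)*\mu_2\|_2^2\ll gL_2$. Since also $\|\lambda_Wv\|_2^2+\|X\|_2^2\ll gL_2$, we obtain \eqref{p42}.

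Finally, \eqref{vino} and Lemma \ref{lem2} give $\widehat G\ll gL^4Q^{-1/2}$ outside $\mathfrak M(Q)$. So $\Gamma\setminus\mathfrak M(Q)$ contributes $o(g)$ to \eqref{p43}. On $\mathfrak M(Q)$, \eqref{orth1} and Lemma \ref{lem2} give
\begin{align*}
\widehat G(a/q+\theta)=\sum_\chi\gamma_\chi(a/q)\widehat y_\chi(\theta)&+\one_{q\nmid W}\gamma_1(a/q)\widehat v(\theta)\\
&-\one_{q\nmid W\tilde r}\gamma_{\tilde\chi}(a/q)\widehat{\tilde v}(\theta)+O(Q^4).
\end{align*}
Apply Minkowski's inequality, then Lemma \ref{lem5} to each term. By \eqref{gall} and $\|\tilde v\|_2^2\le\|v\|_2^2\le g$,
$$\Big(\int_{\mathfrak M(Q)}|\widehat G\,\widehat\mu_2|^2\Big)^{1/2}\ll(\varepsilon+o(1))(gL_2)^{1/2}+Q^4.$$
This proves \eqref{p43}.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and Corollary \ref{cor1}}
Since $\sum_{p\le g}\log(g/p)\ll g/L$, Theorem \ref{thm1} follows from the prime number theorem and the weighted formula
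\begin{equation}\label{goal}
\sum_{n\in S,\ n\le g}\Lambda'(n)=N_S+o(g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Let $m=a_1$ and $f=\lambda_m\one_{[1,g]}$. By Proposition \ref{prop1} it suffices to show that $\Sigma_S(f)=N_S+o(g)$. Fix $0<\varepsilon<1$ and a positive integer $y$. Let $m'$ be the product of the primes $p\le y$ dividing $m$, and let $f'=\lambda_{m'}\one_{[1,g]}$. By \eqref{orth2}, the Fourier coefficients of $\lambda_m-\lambda_{m'}$ modulo $m$ are at most $1/y$ in absolute value. As in the proof of Lemma \ref{lem2}, $\sup|\widehat f-\widehat{f'}|\ll g/y+mL$.

Let $\mu$ be uniform on a complete residue system modulo $m'$ in $S\cap[0,m'a_k]$, and let $B=S\cap[0,\varepsilon g]$. Then $\|f'*\mu-\one_{[1,g]}\|_1\ll_ya_k=o(g)$. By \eqref{shift} and \eqref{dense},
$$\Sigma_S(f)\le\Sigma_S(f*\mu*\mu_B)=N_S+O(\varepsilon g)+O_k(\varepsilon^{-k/2}g/y)+o(g).$$
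The reflected measures give the matching lower bound. Let $g\to\infty$, then $y\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Let $(U,M)$ be $(S,S)$ or $(\Z\setminus S,-S)$. In both cases $U+M\subseteq U$. We shall prove
\begin{equation}\label{upper}
\Sigma_U(\Lambda'v)\le\#(U\cap[1,g])+O(\varepsilon g).
\end{equation}
Since $\varepsilon$ is arbitrarily small, the two cases and the prime number theorem give \eqref{goal}.

Define
$$t(u)=\frac Wg\#\{n\in U\cap[1,g]:n\equiv u\ (\mathrm{mod}\ W)\}.$$
Translation by $b\in M$ moves at most $|b|/W+1$ elements of a class out of $[1,g]$, so $t$ satisfies the hypothesis of Proposition \ref{prop3}. Take $\mu_1,\nu$ from that proposition and $\mu_2,\mu_3,X,G$ from Section 6, and put
$$\mu=\mu_1*\mu_2*\mu_3,\qquad\omega=\lambda_W*\mu=\nu*\mu_2*\mu_3.$$
Then $\mu$ is a measure on $M\cap[-2g,2g]$ with $\tau(\mu)\ll\varepsilon g$. By Proposition \ref{prop3} and Cauchy's inequality, $\E|\nu-\nu^b|=o(1)$ uniformly for $b\in\cB$. Hence $\E|\omega-\nu|=o(1)$, and uniformly for $b\in\cB$
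\begin{equation}\label{omega}
\E(\omega t)\le\E t+2\varepsilon,\qquad\E\big(\sqrt\omega-\sqrt{\omega^b}\big)^2\le\E|\omega-\omega^b|=o(1).
\end{equation}
As $U+M\subseteq U$, we have
$$\Sigma_U(\Lambda'v)\le\Sigma_U\big((\Lambda'v)*\mu\big)=\Sigma_U\big((\lambda_Wv)*\mu\big)-\Sigma_U(X*\mu)+\Sigma_U(G*\mu).$$
The function $(\lambda_Wv)*\mu$ is at most $\omega$, and its mass outside $[1,g]$ is at most $\tau(\mu)+W$. So the first term on the right is at most
$$g\E(\omega t)+O(\varepsilon g)\le\#(U\cap[1,g])+O(\varepsilon g).$$
The second is $o(g)$ by \eqref{p41} and Cauchy's inequality. It remains to show that $\Sigma_U(G*\mu)\ll\varepsilon g$.

Let $f=\one_{U\cap[-3g,3g]}$, $F=f\sqrt\omega$ and $\Phi=(G*\mu)/\sqrt\omega$, where $1/\sqrt\omega$ is read as $0$ when $\omega=0$. Since $G*\mu$ vanishes wherever $\omega$ does, $\Sigma_U(G*\mu)=\langle\Phi,F\rangle$. Clearly $\|F\|_2^2\ll g$. For $b\in\cB$ we have $f^b\le f$ outside an interval of length $|b|$. By \eqref{omega},
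\begin{align*}
\sum_n\omega|f-f^b|&\le\sum_n\omega(f-f^b)+2(|b|+W)\\
&=\sum_nf(\omega-\omega^{-b})+o(g)=o(g).
\end{align*}
A further use of \eqref{omega} gives $\|F-F^b\|_2^2=o(g)$ uniformly for $b\in\cB$.

By Lemma \ref{lem1}(c), Proposition \ref{prop2} applies with $\mathcal A=\cB$, $h=\lfloor5/(2\delta)\rfloor\ll L_3^3$ and $\eta=\varepsilon/4$. Let $\Gamma$ be the union of the translates of the resulting set by the multiples of $1/W$. Then
$$|\Gamma|\le W2^{4h^2}g^{\varepsilon/4-1}\le Q^{1/2}/g.$$
Let $\Pi$ be the orthogonal projection of $\ell^2(\Z)$ which multiplies Fourier transforms by $\one_\Gamma$. We have $\|F-\Pi F\|_2^2=o(g)$. Moreover $\Pi$ commutes with translations and with multiplication by $W$-periodic functions. Thus $\Pi G$ is supported on integers coprime to $W$, and $\Pi\Phi=((\Pi G)*\mu)/\sqrt\omega$.

Let $D$ be $G$ or $\Pi G$. Since $\mu_2$ lives on one class modulo $W$, the function $\lambda_W*\mu_2$ equals $W/\varphi(W)$ on the support of $D*\mu_2$. Cauchy's inequality gives the pointwise bound
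$$|D*\mu|^2\le\frac{\varphi(W)}W\,\omega\cdot\big(|D*\mu_2|^2*\mu_1*\mu_3\big).$$
Therefore $\|(D*\mu)/\sqrt\omega\|_2^2\ll L_2^{-1}\|D*\mu_2\|_2^2$. By \eqref{p42} and \eqref{p43}, $\|\Phi\|_2^2\ll g$ and $\|\Pi\Phi\|_2^2\ll\varepsilon^2g$. Hence
$$|\langle\Phi,F\rangle|\le\|\Pi\Phi\|_2\|F\|_2+\|\Phi\|_2\|F-\Pi F\|_2\ll\varepsilon g.$$
This establishes \eqref{upper}, and with it Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Divide the odd primes into consecutive blocks with products $m_1,m_2,\dots$, closing each block as soon as $\varphi(m_j)/m_j\le1/20$. Then $\varphi(m_j)/m_j>1/30$. Each block has at least eight primes, so $\varphi(m_j)>200$. Let $J$ be large and $m=m_1\cdots m_J$. If $z$ is the largest prime factor of $m$, then $\log z\ll30^J$ by Mertens' theorem and $\log m\ll z$. Hence $\log\log\log m\ll J$.

For $q=m_j$, form a set $E_j\subseteq\{0,\dots,q-2\}$ by choosing one number from each pair $\{u,q-2-u\}$. Choose $0$ from its pair, and in all other pairs choose a number coprime to $q$ whenever possible. Put
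$$S_j=\{0\}\cup(q+E_j)\cup\{n\ge2q-1:n\ne3q-2\}.$$
A sum of two nonzero elements is at least $2q$ and cannot equal $3q-2$, so $S_j$ is a semigroup. Let $s_j(u)$ be its least element congruent to $u$ modulo $q$. Then $s_j(0)=0$, $s_j(q-2)=4q-2$ and $s_j(q-1)=2q-1$. For $0<u<q-2$ we have $s_j(u)=q+u$ if $u\in E_j$, and $s_j(u)=2q+u$ otherwise. In particular,
\begin{equation}\label{sym}
s_j(u)+s_j(-2-u)=4q-2\qquad\text{for all }u.
\end{equation}
For a reduced residue $0<u<q$, we have $s_j(u)=q+u$ unless $u=q-2$ or $(u+2,q)=1$. The last condition holds for a proportion $\prod_{p\mid q}\frac{p-2}{p-1}\le\frac1{20}$ of them. So the mean of $s_j(u)/q$ over reduced residues is at most
\begin{equation}\label{mean}
\frac32+\frac1{20}+\frac2{\varphi(q)}<1.56.
\end{equation}

Now define
$$S=m\Z_{\ge0}+\sum_{j\le J}\frac{m(m+1)}{m_j}\cdot S_j,$$
where the dot denotes dilation. For $n\in\Z$, determine $u_j\bmod m_j$ by $n\equiv u_jm(m+1)/m_j\pmod{m_j}$. By the Chinese remainder theorem, the least element of $S$ congruent to $n$ modulo $m$ is
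$$s(n)=m(m+1)\sum_{j\le J}\frac{s_j(u_j)}{m_j}.$$
Let $P=m(m+1)\sum_{j\le J}(4-2/m_j)$. By \eqref{sym}, $s(n)+s(P-n)=P$ for all $n$. It follows that $g=P-m$, and that $n\ge s(n)$ if and only if $g-n<s(g-n)$. Thus $S$ is symmetric and $g\sim4Jm(m+1)$ as $J\to\infty$. Since $S_j$ is generated by numbers below $4m_j$, we may take
$$a_k\le4m(m+1)\ll g/J\ll g/\log\log\log g.$$

If $n$ is uniform on the reduced classes modulo $m$, then the $u_j$ are independent uniform reduced residues. By \eqref{mean} and Chebyshev's inequality, $s(n)\le0.395g$ outside a proportion $O(1/J)$ of these classes. As $g\ge m^2$, the Brun--Titchmarsh inequality shows that the exceptional classes contain $O(\pi(g)/J)$ primes up to $g$. All other primes in $(0.395g,g]$ belong to $S$. Hence $\pi_S\ge(0.605-o(1))\pi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply partial summation, with the weight $1/\log n$, to Proposition \ref{prop1}.
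\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The elements of $S$ coprime to $c$ form the disjoint progressions $dy+c\Z_{\ge0}$ with $1\le y<c$ and $(y,c)=1$. Put $g'=d(c-1)=g+c$, and note that $c\ll\sqrt g$. Replacing sums by integrals in Theorem \ref{thm3}, we get
$$\pi_{c,d}=\frac1{\varphi(c)}\sum_{\substack{1\le y<c\\(y,c)=1}}\big(\Li(g')-\Li(dy)\big)+O_A(gL^{-A}),$$
where $\Li(x)=\int_2^xdt/\log t$. With $x=y/(c-1)$ we have $dy=xg'\ge\sqrt{g'}$, and so uniformly
$$\Li(dy)=x\Li(g')+\frac g{L^2}\,x\log\frac1x+O(gL^{-3}).$$
The mean value of $x$ is $c/(2c-2)$, and $\Li(g')=\pi(g)+O(gL^{-3})$. This proves the formula.

The fractions $y/c$ become equidistributed in $[0,1]$ as $c\to\infty$, so $\kappa_c\to\int_0^1x\log(1/x)\,dx=1/4$. Also $\kappa_c>0$ for every $c\ge3$. Thus $\inf_{c\ge3}\kappa_c>0$, and $\pi_{c,d}<\pi(g)/2$ whenever $c\ge3$ and $g$ exceeds an absolute constant. The same holds for $c=2$, since $\pi_{2,d}\le1$. Only finitely many pairs have $g$ below a given constant, and the corollary follows.
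\end{proof}

\end{document}
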